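\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\bar}{\overline}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title{Waring Problem for Stable Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dennis and Vaserstein proved that, for any ring $R$, every element of the
stable elementary group $E(R)$ is a product of two commutators. We show that
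one commutator does not always suffice. If $F_4$ is the free group on
$a,b,c,d$, then there is no $n$ for which $[a,b][c,d]\oplus I_n$ is a
commutator in $\GL_{n+1}(\Z[F_4])$.

We also prove that, for every ring $R$ and every word $w\ne1$, each element of
$E(R)$ is a product of three values of $w$. If $w$ is a proper power, three
values are sometimes needed. Over a Euclidean domain, on the other hand, every
element of $E(R)$ is a single commutator.

The obstruction comes from the center of a Steinberg group. It also shows that
$K_2$ of the integral group ring of a surface group of genus at least two is
not generated by symbols of commuting matrices.
\end{abstract}

\maketitle

\section{Introduction}

For a word $w$ in a free group and a group $G$, let $w(G)$ be the set of values
of $w$ on $G$. The Waring problem for $G$ asks for the least $m$ with
$w(G)^m=G$, which we call the {\em width} of $w$. For non-abelian finite simple
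groups, the commutator $[x,y]=xyx^{-1}y^{-1}$ has width $1$ \cite{LBST}, and a
fixed word $w\ne1$ has width at most $2$ once the group is large \cite{LST1}.
Larsen, Shalev and Tiep \cite{LST2} found that for quasisimple groups the
correct bound is $3$, because a central element can fail to be a product of two
$k$th powers.

Here we consider matrix groups over an associative ring $R$ with identity. Over
a field, apart from a few exceptions, every element of $\SL_n$ is a commutator
\cite{Th}. Over rings the behavior is more varied. Answering a question of
Newman \cite{Ne}, Dennis and Vaserstein \cite{DV1} showed that the commutator
has infinite width in $\SL_n(\C[x])$ for every $n\ge2$, whereas its width in
$\SL_n(\Z)$ is at most $6$ for large $n$. Avni and Meiri \cite{AM} bounded the
width of an arbitrary word $w\neq1$ in $\SL_n(\Z)$ by $87$ for large $n$. See
\cite{HSVZ} for a survey of related questions.

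There is a bound valid for all rings if matrices may be enlarged by identity
blocks. Let $\GL(R)=\bigcup_n\GL_n(R)$, and let $E(R)$ be the subgroup generated
by the elementary matrices. It is perfect, and it is the commutator subgroup of
$\GL(R)$. Dennis and Vaserstein \cite{DV1}, \cite{DV2} proved that every element
of $E(R)$ is a product of two commutators. Is one commutator always enough? To
our knowledge this question, the analogue of Ore's conjecture for $E(R)$, has
remained open.

Our main result is a negative answer. We prove in Theorem \ref{lower} that
{\em there is a local Artinian ring $R$ such that some element of $E(R)$ is not
a commutator in $\GL(R)$}. The element is a $1\times1$ matrix
$[t_1,t_2][t_3,t_4]$, so the same conclusion holds for the group ring
$\Z[F_4]$. Thus the bound of Dennis and Vaserstein is best possible.

We also find the best bound valid for all words. Theorem \ref{upper} states
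that {\em $w_1(G)w_2(G)w_3(G)=G$ for any non-trivial words $w_1,w_2,w_3$, where
$G$ is either $E(R)$ or the Steinberg group $\St(R)$ of any ring $R$}. By
Corollary \ref{free}, every proper power has width exactly $3$ in $E(\Z[F_4])$.
In particular the two squares theorem of \cite{LST2} has no analogue here. In
the positive direction, Theorem \ref{euclid} shows that {\em over a Euclidean
domain every element of $E(R)$ is a commutator}. This includes $R=\C[x]$, for
which the width is infinite in each fixed degree. We do not know whether the
commutator can have width $2$ over a commutative ring.

Our lower bounds follow the strategy of \cite[\S4]{LST2}. There, an expression
for a central element forces two matrices to commute, and a study of their
eigenvalues gives a contradiction. Our element becomes central in the Steinberg
group of a quotient ring, and again two matrices are forced to commute. In place
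of counting Frobenius orbits of eigenvalues, we differentiate them. Each
eigenvalue can account only for a $2$-form of rank at most $2$, while our
element gives a form of rank $4$. Forms of rank $4$ underlie the classical
examples of non-commutators in nilpotent groups; the new point is that the
obstruction persists in matrices of every size. A consequence, Theorem
\ref{K2}, is that {\em $K_2$ of a ring need not be generated by symbols of
commuting matrices, even up to finite index}.

The ring that we use is a first order deformation of a field, of the kind given
by the Fedosov product \cite{CQ}. Such deformations were applied to commuting
matrices in \cite{KRZ}, in connection with Bergman's centralizer theorem. Our
upper bound combines a triangular factorization from \cite{DV1} with another
device of \cite{LST2}, namely word values of prescribed order in finite
$p$-groups.

\section{An upper bound for the width}

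Recall that $\St(R)$ has generators $x_{ij}(r)$, for $i\ne j$ and $r\in R$. The
defining relations say that $x_{ij}(r)$ is additive in $r$, that
$[x_{ij}(r),x_{jl}(s)]=x_{il}(rs)$ for $i\ne l$, and that $x_{ij}(r)$ commutes
with $x_{kl}(s)$ if $j\ne k$ and $i\ne l$. Sending $x_{ij}(r)$ to the elementary
matrix $e_{ij}(r)$ maps $\St(R)$ onto $E(R)$, with central kernel $K_2(R)$.

We use two facts from \cite[\S\S9--10]{Mi}. First, for any ordering of the
indices, the subgroup generated by the $x_{ij}(r)$ with $i<j$ maps injectively
to $E(R)$. Second, for $n\ge3$ the group $\St_n(\Z)$, defined by the same
presentation on $n$ indices, is a central extension of $\SL_n(\Z)$ by a group of
order $2$.

\begin{thm}\label{upper}
Let $R$ be a ring, and let $G$ be $\St(R)$ or $E(R)$.

{\rm (i)} For any non-trivial words $w_1,w_2,w_3$ we have
$w_1(G)w_2(G)w_3(G)=G$.

{\rm (ii)} Every element of $G$ is a product of two commutators.
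\end{thm}

Part (ii) is the result of Dennis and Vaserstein, which we recover along the
way. We need two lemmas, the first of which is essentially theirs. Let $U_n^+$
and $U_n^-$ be the subgroups of $\St(R)$ generated by the $x_{ij}(r)$ with
$i<j\le n$ and with $j<i\le n$, respectively.

\begin{lem}\label{four}
Every element of $\St(R)$ lies in $H_n:=U_n^-U_n^+U_n^-U_n^+$ for some $n$.
\end{lem}

\begin{proof}
Put $m=n+1$. Let $A$ be generated by the $x_{mj}(r)$ with $j\le n$, and $B$ by
the $x_{im}(r)$ with $i\le n$. Both groups are normalized by $U_n^\pm$, and
$U_m^-=AU_n^-$, $U_m^+=BU_n^+$. Hence $H_m=ABAB\cdot H_n$. For distinct
$i,j\le n$ we have
$$x_{ij}(r)=[x_{mj}(1),x_{im}(-r)]\in ABAB,$$
so $x_{ij}(r)H_n\subseteq H_{n+1}$. Write the given element as a product of
generators, start with $n$ at least as large as all the indices that occur, and
induct on the number of factors.
\end{proof}

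\begin{lem}\label{scalar}
Let $w\ne1$ be a word, $p$ a sufficiently large prime, and $\zeta$ a primitive
$p$th root of unity. Then there is $N\ge1$ such that, for every $a$ prime to
$p$, the scalar $\zeta^a$ is a value of $w$ on a finite $p$-subgroup of
$\GL_N(\Z[\zeta])$.
\end{lem}

\begin{proof}
Under the Magnus embedding $x_i\mapsto1+X_i$, the word $w$ becomes
$1+f+(\text{terms of higher degree})$, where $f\ne0$ is homogeneous of degree
$c\ge1$. Choose a monomial $X_{i_1}\cdots X_{i_c}$ whose coefficient $m$ in $f$
is non-zero, and let $p\nmid m$. Let $P$ be the upper unitriangular subgroup of
$\GL_{c+1}(\F_p)$, and substitute $X_i=\sum_{j:\,i_j=i}E_{j,j+1}$, where the
$E_{ij}$ are the matrix units. Then $w$ takes the value $z=1+mE_{1,c+1}$, which
is central of order $p$ in $P$. Now induce to $P$ the character of
$\langle z\rangle$ sending $z$ to $\zeta^a$, and take $N=|P|/p$.
\end{proof}

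\begin{proof}[Proof of Theorem \ref{upper}]
1) It suffices to treat $G=\St(R)$. Let $g\in G$, and choose $n$ with
$g\in H_n$. Take distinct primes $p_1,\ldots,p_n\ge5$, large enough for Lemma
\ref{scalar} to apply to all three words. Put $(a_1,a_2,a_3)=(1,1,-2)$.

Fix $i$, and let $\zeta$ be a primitive $p_i$th root of unity. By taking direct
sums we may use the same $N$ for the three words. Choose a $\Z$-basis of
$\Z[\zeta]^N$, indexed by a set $B_i$ of positive integers. We arrange that
$i\in B_i$ and that the sets $B_i$ are disjoint. Let $Z_i$ be the integer matrix
of multiplication by $\zeta$.

A subgroup of odd order in $\GL_{|B_i|}(\Z)$ lies in $\SL_{|B_i|}(\Z)$, and it
lifts isomorphically to $\St_{|B_i|}(\Z)$. Let $z_i$ be the unique lift of $Z_i$
of order $p_i$. By Lemma \ref{scalar}, $z_i^{a_s}$ is a value of $w_s$ on
$\St_{|B_i|}(\Z)$ for $s=1,2,3$. Map these Steinberg groups to $G$ using the
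index sets $B_i$. Their images commute with one another, so
$$D_s:=\prod_{i=1}^nz_i^{a_s}\in w_s(G),\qquad D_1D_2D_3=1,$$
and the $D_s$ commute.

\smallskip
2) Let $U^+$ be generated by all $x_{kl}(r)$ with $k\in B_i$, $l\in B_j$ and
$i<j$. Define $U^-$ likewise, with $i>j$. These groups contain $U_n^+$ and
$U_n^-$, are normalized by the $D_s$, and map isomorphically to groups of block
unitriangular matrices. We claim that
\begin{equation}\label{absorb}
\text{every element of $D_sU^{\pm}$ is conjugate to $D_s$.}
\end{equation}

Consider the operators $\lambda(X)=Z_i^{a_s}X$ and $\rho(X)=XZ_j^{a_s}$ on
matrices over $R$, where $i\ne j$. They commute, and they are annihilated by the
cyclotomic polynomials $\Phi_{p_i}$ and $\Phi_{p_j}$, respectively. These two
polynomials generate the unit ideal of $\Z[T]$, so $\lambda-\rho$ is invertible.
Filter $U^\pm$ by the distance of a block from the diagonal. On each quotient of
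this filtration, the map $v\mapsto D_s^{-1}v^{-1}D_sv$ acts blockwise as
$1-\lambda^{-1}\rho$, which is bijective. By induction along the filtration, it
maps $U^\pm$ onto $U^\pm$. This proves \eqref{absorb}.

\smallskip
3) Write $g=u_1u_2u_3u_4$ with $u_1,u_3\in U^-$ and $u_2,u_4\in U^+$. Then
$$g=(u_1D_1)\cdot(D_1^{-1}u_2D_3^{-1}u_4)\cdot(u_4^{-1}D_3u_3u_4).$$
The middle factor lies in $D_2U^+$. By \eqref{absorb}, the three factors are
conjugate to $D_1$, $D_2$ and $D_3$, which proves (i). Also
$u_1u_2=(u_1D_1)(u_2^{-1}D_1)^{-1}$ is a quotient of two conjugate elements, and
is therefore a commutator. The same applies to $u_3u_4$, proving (ii).
\end{proof}

\section{A width 1 result for Euclidean domains}

In this section $R$ is a Euclidean domain, so that $E(R)=\bigcup_n\SL_n(R)$.

\begin{thm}\label{euclid}
If $R$ is a Euclidean domain, then every element of $E(R)$ is a commutator in
$E(R)$.
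\end{thm}

Fix $g\in\SL_r(R)$ with $r\ge2$, and let $J$ be the right ideal $(g-1)M_r(R)$.
By the Smith normal form, after conjugating $g$ we may assume that
$$J=\diag(m_1,\ldots,m_r)M_r(R),\qquad m_1\mid m_2\mid\cdots\mid m_r,$$
where some $m_i$ may be zero. Put
$$\Lambda=\{X\in M_r(R)\mid XJ\subseteq J\},\qquad
\Gamma=\{\gam\in\SL_r(R)\mid\gam-1\in J\}.$$
The ring $\Lambda$ contains all upper triangular matrices, and it contains $J$
as a two-sided ideal. By the Cayley--Hamilton theorem,
$\Lambda^\times=\Lambda\cap\GL_r(R)$. The set $\Gamma$ is a normal subgroup of
$\Lambda^\times$ containing $g$.

For $P\in M_r(R[T])$ let $\coker P=R[T]^r/PR[T]^r$. If $P$ is monic of degree
$k$, then $\coker P$ is free of rank $rk$ over $R$, and $T$ acts on it with
characteristic polynomial $\det P$. We say that a pair $(P,P')$ of monic
elements of $\Lambda[T]$, of the same positive degree, {\em represents}
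$\gam\in\Gamma$ if $P(0)$ is invertible and
$$P'(0)=\gam P(0),\qquad P'-P\in J[T],\qquad \coker P\cong\coker P'$$
as $R[T]$-modules. Let $\Gamma_0$ be the set of elements of $\Gamma$ that are
represented by some pair.

\begin{lem}\label{group}
The set $\Gamma_0$ is a normal subgroup of $\Lambda^\times$. It contains
$e_{ij}(m_ia)$ for all $i\ne j$ and $a\in R$.
\end{lem}

\begin{proof}
1) Interchanging $P$ and $P'$ shows that $\Gamma_0$ is closed under inversion.
Conjugating them shows that it is normalized by $\Lambda^\times$.

Let $\gam_1,\gam_2\in\Gamma_0$. Let $(P_1,P_1')$ represent $\gam_1$, and let
$(P_2,P_2')$ represent $P_1(0)^{-1}\gam_2P_1(0)$. Put $f=\det P_1=\det P_1'$,
and set
$$Q(T)=P_2(Tf(T)),\qquad Q'(T)=P_2'(Tf(T)).$$
Then $Q$ and $Q'$ are monic, and $\coker Q\cong\coker Q'$ by base change.
Modulo $f$, the polynomial $\det Q$ equals the unit $\det P_2(0)$. So the end
terms of the exact sequence
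$$0\to\coker Q\to\coker(P_1Q)\to\coker P_1\to0$$
have comaximal annihilators, and the sequence splits. The same holds for
$P_1'Q'$, whence $\coker(P_1Q)\cong\coker(P_1'Q')$. Moreover,
$$P_1'Q'-P_1Q=(P_1'-P_1)Q'+P_1(Q'-Q)\in J[T],$$
and $P_1'(0)Q'(0)=\gam_1\gam_2P_1(0)Q(0)$. Thus $\gam_1\gam_2\in\Gamma_0$.

\smallskip
2) Let $P$ be the diagonal matrix with $T^2+T+1$ in position $i$ and $T^2+1$ in
all other positions, and let $P'=P+m_iaE_{ij}$. The two polynomials generate the
unit ideal of $R[T]$, so $P'$ can be reduced to $P$ by row and column
operations. Hence $(P,P')$ represents $e_{ij}(m_ia)$.
\end{proof}

Part 2) of the next proof is a polynomial version of a familiar manipulation of
Mennicke symbols; compare \cite{BMS} and \cite{Va}.

\begin{lem}\label{all}
We have $\Gamma_0=\Gamma$.
\end{lem}

\begin{proof}
Let $\gam\in\Gamma$. By Lemma \ref{group}, we are free to multiply $\gam$ on
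either side by the matrices $e_{ij}(m_ia)$, and to conjugate it by upper
unitriangular matrices.

\smallskip
1) First we reduce to a matrix of the form $\gam_2\oplus I_{r-2}$. Suppose that
$\gam=\gam_j\oplus I_{r-j}$, where $\gam_j$ has size $j\ge3$. The last row of
$\gam_j$ has the form $(m_jc_1,\ldots,m_jc_{j-1},d)$ with $d-1\in m_jR$.

Assume that $m_j\ne0$. A principal ideal domain has stable rank at most $2$, so
there are $s_l\in R$ such that the elements $c_l+s_ld$, for $l<j$, generate the
unit ideal. Multiplying on the right by the matrices $e_{jl}(m_js_l)$, we may
assume that the $c_l$ generate the unit ideal. Conjugation by
$\prod_{l<j}e_{lj}(t_l)$ replaces $d$ by $d+m_j\sum_l c_lt_l$, so we may assume
that $d=1$. If $m_j=0$, then $d=1$ already. In either case, multiplication by
matrices $e_{jl}(m_ja)$ and $e_{lj}(m_la)$ now clears the rest of row $j$ and
column $j$.

Repeating this step, we arrive at
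$$\gam=\begin{pmatrix}a&m_1b\\ m_2c&d\end{pmatrix}\oplus I_{r-2},
\qquad d-1\in m_2R.$$

\smallskip
2) Next we reduce to the case $c=1$. The elements $c$ and $d$ are coprime. We
claim that they are the constant terms of polynomials $\tilde c,\tilde d\in R[T]$
which generate the unit ideal, with $\tilde d$ monic of some degree $k\ge1$ and
$\deg\tilde c<k$.

The Euclidean algorithm, with steps $(d,c)\mapsto(c,d-qc)$, takes $(d,c)$ to
$(u,0)$ for some unit $u$. Three more such steps lead through $(0,u)$ and
$(u,1)$ to $(1,0)$. Reversing all the steps, we obtain $(d,c)$ from $(1,0)$ by a
non-empty sequence of moves $(d,c)\mapsto(qd+c,d)$. Perform the same moves on
polynomials, with $T+q$ in place of $q$. The resulting pair
$(\tilde d,\tilde c)$ has the required properties.

Now put
$$P=\begin{pmatrix}T^k+a&m_1b\\ m_2\tilde c&\tilde d\end{pmatrix},\qquad
P'=\begin{pmatrix}T^k+a&m_1b\tilde c\\ m_2&\tilde d\end{pmatrix}.$$
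If $\Delta=\diag(1,\tilde c)$, then $\Delta P'=P\Delta$. Hence $\Delta$ induces a
map $\coker P'\to\coker P$, whose cokernel is $R[T]/(\tilde c,\tilde d)=0$. Both
modules are free of rank $2k$ over $R$, so this map is an isomorphism.

Append the block $(T^k+1)I_{r-2}$ to $P$ and to $P'$. The resulting pair lies in
$\Lambda[T]$ and represents $\gam'\gam^{-1}$, where
$$\gam'=\begin{pmatrix}a&m_1bc\\ m_2&d\end{pmatrix}\oplus I_{r-2}\in\Gamma.$$
So it suffices to show that $\gam'\in\Gamma_0$.

\smallskip
3) Since $d-1\in m_2R$, conjugating $\gam'$ by a suitable $e_{12}(t)$ makes its
$(2,2)$ entry equal to $1$. The result has the form $e_{12}(m_1b')e_{21}(m_2)$,
and this lies in $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
By Lemma \ref{all}, $g$ is represented by a pair $(P,P')$, say of degree $k$.
Write $P=T^k+\sum_{i<k}P_iT^i$. Let $C_P$ be its block companion matrix, with
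identity blocks just above the diagonal and last block row
$(-P_0,\ldots,-P_{k-1})$. Define $C_{P'}$ in the same way. These matrices are
invertible. They describe the action of $T$ on $\coker P$ and $\coker P'$, so
they are conjugate in $\GL_{rk}(R)$. Hence $C_{P'}C_P^{-1}$ is a commutator.

The matrix $C_{P'}-C_P$ vanishes outside the last block row, and the blocks in
that row lie in $J$. The last diagonal block of $C_{P'}C_P^{-1}$ is
$P'(0)P(0)^{-1}=g$. So for some $X$ we have
$$C_{P'}C_P^{-1}=\begin{pmatrix}I&0\\(g-1)X&g\end{pmatrix}
=\begin{pmatrix}I&0\\-X&I\end{pmatrix}\begin{pmatrix}I&0\\0&g\end{pmatrix}
\begin{pmatrix}I&0\\X&I\end{pmatrix}.$$
Therefore $g\oplus I=[x,y]$ for some $x,y\in\GL_{rk}(R)$. Finally, replace $x$
by $x\oplus(\det x)^{-1}$ and $y$ by $y\oplus(\det y)^{-1}$.
\end{proof}

\section{Lower bounds for the width}

We now show that neither part of Theorem \ref{upper} can be improved.

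Let $k$ be any field, let $K=k(t_1,t_2,t_3,t_4)$ be a rational function field,
and let $\Omega=\Omega^1_{K/k}$. Define a ring
$$R_k=K\oplus(\Omega\otimes_K\Omega),\qquad
(f,\alpha)(h,\beta)=(fh,\ f\beta+h\alpha+df\otimes dh).$$
Associativity follows from the Leibniz rule. The ideal $\Omega\otimes_K\Omega$
is central, has square zero and has dimension $16$ over $K$. Hence $R_k$ is a
local Artinian ring with residue field $K$. We identify $f\in K$ with $(f,0)$.
For $f,h\in K^\times$, the commutator in $R_k^\times$ is
$$[f,h]=1+\frac{df}{f}\otimes\frac{dh}{h}-\frac{dh}{h}\otimes\frac{df}{f}.$$
Consequently $[t_1,t_2][t_3,t_4]=1+\om$, where
$$\om=\frac{dt_1\otimes dt_2-dt_2\otimes dt_1}{t_1t_2}
+\frac{dt_3\otimes dt_4-dt_4\otimes dt_3}{t_3t_4}.$$
This element of $\GL_1(R_k)$ is a product of commutators, so it belongs to
$E(R_k)$.

\begin{thm}\label{lower}
Let $k$ be a field, and let $g=[t_1,t_2][t_3,t_4]\in E(R_k)$.

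{\rm (i)} The element $g$ is not a commutator in $\GL(R_k)$.

{\rm (ii)} If $k$ has characteristic $p>0$, then $g$ is not a product of two
$p$th powers in $\GL(R_k)$.
\end{thm}

The proof uses a conjugacy invariant attached to a single eigenvalue. Let $L$ be
a field with two derivations $D_1,D_2$, and let $C$ be the subfield on which
both vanish. Make $A=L\oplus L\eps$ into a ring by the rule
$$(f+f'\eps)(h+h'\eps)=fh+(fh'+f'h+D_1f\cdot D_2h)\eps.$$
Then $\eps$ is central and $\eps^2=0$. A bar will denote reduction modulo
$\eps$. We regard matrices over $L$ as matrices over $A$. The product of two
such matrices is the same over $A$ as over $L$, provided that one of them has
entries in $C$.

Fix $\xi\in C^\times$, and let $X\in\GL_N(A)$. By the Jordan normal form for the
eigenvalue $\xi$ of $\bar X$, there is $h\in\GL_N(A)$ such that
\begin{equation}\label{form}
h^{-1}Xh=\begin{pmatrix}J+\delta\eps&*\,\eps\\ *\,\eps&Z\end{pmatrix},
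\end{equation}
where $J$ has entries in $C$, $J-\xi$ is nilpotent, $\delta$ has entries in $L$,
and $\bar Z-\xi$ is invertible. Either diagonal block may be empty. Define
$$\tau(X)=\tr(J^{-1}\delta)\in L.$$
Let $e_\xi$ be the projection onto the generalized $\xi$-eigenspace of $\bar X$
along the other generalized eigenspaces.

\begin{lem}\label{tau}
{\rm (i)} The element $\tau(X)$ does not depend on the choices in \eqref{form}.
In particular, $\tau$ is constant on conjugacy classes.

{\rm (ii)} For $G\in M_N(L)$ we have $\tau((1+G\eps)X)=\tau(X)+\tr(e_\xi G)$.

{\rm (iii)} If $L$ has characteristic $p>0$ and $\xi=\eta^p$ with $\eta\in C$,
then $\tau(x^p)=0$ for all $x\in\GL_N(A)$.
\end{lem}

\begin{proof}
(i) Let $h',J',\delta'$ be a second choice. The matrices $J$ and $J'$ are
conjugate over $L$, and therefore over $C$. Conjugating $J'$ and $\delta'$ by a
matrix over $C$ does not change $\tr(J'^{-1}\delta')$, so we may assume that
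$J'=J$. Then $\bar h^{-1}\bar h'$ is block diagonal, and
$$h'=h\,(z_1\oplus z_2)(1+u\eps)$$
for matrices $z_1,z_2,u$ over $L$ with $z_1J=Jz_1$. Since $J$ has entries in
$C$, it commutes with $z_1$ over $A$ as well. Hence
$$\delta'=z_1^{-1}\delta z_1+Ju_{11}-u_{11}J,$$
where $u_{11}$ is the upper left block of $u$, and the right side is computed
over $L$. It follows that $\tr(J^{-1}\delta')=\tr(J^{-1}\delta)$.

(ii) Use the same $h$ for $(1+G\eps)X$ as for $X$. Then $\delta$ is replaced by
$\delta+G_{11}J$, where $G_{11}$ is the upper left block of $\bar h^{-1}G\bar h$.
The trace of this block is $\tr(e_\xi G)$.

(iii) Bring $x$ to the form \eqref{form} for the eigenvalue $\eta$, with blocks
$J+\delta\eps$ and $Z$. Both $J^p-\xi=(J-\eta)^p$ and
$\bar Z^p-\xi=(\bar Z-\eta)^p$ inherit the required properties: the first is
nilpotent and the second is invertible. So the same $h$ brings $x^p$ to the form
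\eqref{form} for $\xi$, with upper left block
$$(J+\delta\eps)^p=J^p+\sum_{i=0}^{p-1}J^i\delta J^{p-1-i}\eps.$$
Therefore $\tau(x^p)=p\tr(J^{-1}\delta)=0$.
\end{proof}

\begin{prop}\label{key}
Let $X,Y\in\GL_N(R_k)$ satisfy $X=(1+G\om)Y$, where $G\in M_N(K)$ and
$\tr G\ne0$. Then $X$ and $Y$ are not conjugate in $\GL_N(R_k)$. If $k$ has
characteristic $p>0$, they are not both $p$th powers in $\GL_N(R_k)$.
\end{prop}

\begin{proof}
1) The matrices $X$ and $Y$ have the same image in $\GL_N(K)$. Over an algebraic
closure of $K$, the projections $e_\xi$ onto the generalized eigenspaces of this
image add up to the identity. Since $\tr G\ne0$, there is an eigenvalue $\xi$
with
$$\tr(e_\xi G)\ne0.$$
Let $\eta=\xi$ in characteristic $0$, and $\eta=\xi^{1/p}$ in characteristic
$p$. Put $L=K(\eta)$, and let $\sum_i c_iT^i$ be the minimal polynomial of $\eta$
over $K$.

\smallskip
2) The space $\Der_k(K,L)$ of $k$-linear derivations $K\to L$ has dimension $4$
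over $L$, and $\om$ defines a non-degenerate alternating form on it. Consider
the subspace
$$W=\Big\{D\in\Der_k(K,L)\ \Big|\ \sum_iD(c_i)\eta^i=0\Big\}.$$
It has dimension at least $3$, so it is not totally isotropic. Choose
$D_1,D_2\in W$ with $\om(D_1,D_2)\ne0$.

Each $D\in W$ extends to a derivation of $L$ that kills $\eta$. Indeed, the
derivation $K[T]\to L$ which extends $D$ and kills $T$ also kills the minimal
polynomial of $\eta$, so it factors through $L$. This holds whether or not
$\eta$ is separable over $K$. Extend $D_1$ and $D_2$ in this way, and form the
ring $A$ and the field $C$. Then $\eta,\xi\in C$, and
$$R_k\to A,\qquad(f,\alpha)\mapsto f+\alpha(D_1,D_2)\eps$$
is a ring homomorphism.

\smallskip
3) Let $X_A$ and $Y_A$ be the images of $X$ and $Y$ in $\GL_N(A)$. By Lemma
\ref{tau}(ii),
$$\tau(X_A)-\tau(Y_A)=\om(D_1,D_2)\tr(e_\xi G)\ne0.$$
Parts (i) and (iii) of Lemma \ref{tau} now give the two assertions.
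\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
In $\GL_N(R_k)$ we have $g\oplus I_{N-1}=1+E_{11}\om$, and $\tr E_{11}=1$. If
this matrix equals $[x,y]$, apply Proposition \ref{key} with $X=xyx^{-1}$ and
$Y=y$. If it equals $x^py^p$, take $X=x^p$ and $Y=y^{-p}$. In both cases we
obtain a contradiction.
\end{proof}

One ring exhibits all of these failures at once.

\begin{cor}\label{free}
Let $F_4$ be the free group on $a,b,c,d$, and let $G=E(\Z[F_4])$.

{\rm (i)} The element $[a,b][c,d]$ is not a commutator in $\GL(\Z[F_4])$. The
commutator has width exactly $2$ in $G$.

{\rm (ii)} The word $x^ly^m$ is surjective on $G$ if and only if $\gcd(l,m)=1$.

{\rm (iii)} Every word $v^m$, with $v\ne1$ and $m\ge2$, has width exactly $3$ in
$G$.
\end{cor}

\begin{proof}
For each field $k$ there is a homomorphism $\Z[F_4]\to R_k$ taking $a,b,c,d$ to
$t_1,t_2,t_3,t_4$. With $k=\Q$, part (i) follows from Theorems \ref{lower}(i)
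and \ref{upper}(ii). With $k=\F_p$, Theorem \ref{lower}(ii) shows that
$[a,b][c,d]$ is not a product of two $p$th powers in $G$, for any prime $p$.
This gives the ``only if'' part of (ii), and together with Theorem
\ref{upper}(i) it gives (iii). If $\gcd(l,m)=1$, then $x^ly^m$ is surjective on
every group, since we can take $x$ and $y$ to be powers of the given element.
\end{proof}

\section{Central commutators in Steinberg groups}

If $x,y\in E(R)$ commute, then the commutator of their lifts to $\St(R)$ is an
element $x\star y$ of $K_2(R)$, independent of the lifts \cite[\S8]{Mi}. These
symbols are exactly the central elements of $\St(R)$ that are commutators. By
Matsumoto's theorem, they generate $K_2(R)$ when $R$ is a field. Proposition
\ref{key} shows that in general they do not.

\begin{thm}\label{K2}
Let $\pi$ be the fundamental group of a closed orientable surface of genus at
least $2$. There is $z\in K_2(\Z[\pi])$ such that $z^m$ is not a commutator in
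$\St(\Z[\pi])$ for any $m\ne0$. In particular, the symbols $x\star y$ generate a
subgroup of infinite index in $K_2(\Z[\pi])$.
\end{thm}

\begin{proof}
1) Write $\pi=F/\langle\!\langle r\rangle\!\rangle$, where $F$ is free on
$a_1,b_1,\ldots,a_n,b_n$ and $r=\prod_i[a_i,b_i]$. Then $\Z[\pi]=\Z[F]/I$, where
$I$ is the ideal generated by $r-1$. Choose $\tilde r\in\St(\Z[F])$ lying over
$r\in E(\Z[F])$, and let $z$ be its image in $\St(\Z[\pi])$. Clearly
$z\in K_2(\Z[\pi])$.

Map $\Z[F]$ to $R_\Q$ by sending $a_1,b_1,a_2,b_2$ to $t_1,t_2,t_3,t_4$ and the
other generators to $1$. Then $r$ maps to $1+\om$, and $I$ maps into the ideal
$K\om$. The matrices $1+G\om$, with $G$ a finite matrix over $K$ of trace zero,
form a normal subgroup $H$ of $\GL(R_\Q)$. By the presentation of the Steinberg
group, the kernel of $\St(\Z[F])\to\St(\Z[\pi])$ is normally generated by the
$x_{ij}(s)$ with $s\in I$. So this kernel maps into $H$.

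Suppose that $z^m=[\alpha,\beta]$. Lift $\alpha$ and $\beta$ to $\St(\Z[F])$, and
let $x$ and $y$ be the images of these lifts in $\GL(R_\Q)$. Then
$[x,y]\in(1+mE_{11}\om)H$. That is, $[x,y]=1+G\om$ with $\tr G=m$. Proposition
\ref{key}, applied to $xyx^{-1}$ and $y$, forces $m=0$.

\smallskip
2) It remains to observe that the central commutators in any $\St(R)$ form a
subgroup. They are closed under inversion. Let $[\alpha,\beta]$ and
$[\alpha',\beta']$ be two of them. Conjugating $\alpha'$ and $\beta'$ by a lift
of a suitable even permutation matrix does not change their commutator. So we
may assume that they are products of generators whose indices do not occur in
$\alpha$ and $\beta$. Then $\alpha',\beta'$ commute with $\alpha,\beta$, and
$$[\alpha,\beta][\alpha',\beta']=[\alpha\alpha',\beta\beta'].$$
By 1), $z$ has infinite order modulo this subgroup.
\end{proof}

\end{document}
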